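\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Entanglement annihilation at absorbing and amplifying devices below the entanglement-breaking threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Absorbing fibers and linear amplifiers add noise to the light they transmit. The noise that disentangles Gaussian states is known, but non-Gaussian states withstand more. For two channels and arbitrary inputs, separability could so far be guaranteed only by making one of the channels entanglement breaking. We prove that less noise suffices. For any number $m$ of modes there is a threshold, strictly below the entanglement-breaking one, from which on local phase-insensitive Gaussian channels make every input state fully separable, whatever its energy. One constant for each $m$ fixes the maximal fiber length and the maximal gain at all positive temperatures. We also show that the gap between the two thresholds is at most of order $(\ln m)/m$. The proof does not give the numerical value of the constant.
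\end{abstract}

\section{Introduction}

Entangled light reaches its users through fibers and amplifiers, and beyond some length or gain it arrives in a separable state. Scheel, Kn\"oll, Opatrn\'y, and Welsch \cite{Scheel} obtained these limits for the two-mode squeezed vacuum from the criterion of Refs.~\cite{Duan,Simon}. Other states are more robust \cite{SIS}. A limit on the devices themselves must therefore cover all input states. Channels whose output is separable for every input are called entanglement annihilating \cite{MZ}.

A phase-insensitive Gaussian channel is specified by its intensity transmission $\kappa=|T|^2>0$ and by the mean number $\bar n$ of photons it emits for vacuum input. The known results are easily stated in terms of
\begin{equation}\label{nu}
\nu=\bar n\,(1+\bar n-\kappa)/\kappa .
\end{equation}
A channel is entanglement breaking, that is, it disentangles its mode from any noiseless partner, exactly when $\nu\ge1$ \cite{Holevo}. Filippov and Ziman \cite{FZ} found states that stay entangled in two equal channels if $\nu<1/2$. Filippov and Termanova \cite{FT} extended this to $\nu_1+\nu_2<1$ and pointed out that the region of annihilation has not been characterized. To our knowledge, no pair with $\nu_1,\nu_2<1$ has been shown to belong to it. Such pairs of channels are familiar in finite dimensions \cite{MZ,LH,FFK}. For field modes, however, the separable states have no interior \cite{CH}, and a channel with $\nu<1$ has no entanglement-breaking component \cite{SvL}, so the usual perturbation arguments fail.

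We show that for every $m\ge2$ there is a number $\nu_m^*$ with
\begin{equation}\label{main}
\tfrac12\le\nu_m^*<1
\end{equation}
and the following property. \emph{If $m$ channels all have $\nu_j\ge\nu_m^*$, their output is fully separable for every $m$-mode input state. For equal channels this condition is also necessary.} The lower bound in (\ref{main}) is that of Ref.~\cite{FZ}. The strict upper bound is our main result.

In Sec.~\ref{state} we write the output expectation value of an entanglement witness as a phase-space integral. In Sec.~\ref{scale} we prove that this integral is nonnegative for $\nu$ close to one. Fiber lengths, gains, and the dependence on $m$ are treated in Sec.~\ref{ent}, and Sec.~\ref{concl} contains a summary.

\section{Quantum-state transformation}\label{state}

Up to a phase shift, each channel is a pure loss with transmission $\tau=\kappa/G$ followed by a quantum-limited amplifier with gain $G=1+\bar n$ \cite{ISS}. Its Fock matrix elements are therefore generated by
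\begin{align}
&\langle0|e^{w\hat a}\,\Phi\big(e^{z\hat a^\dagger}|0\rangle\langle0|e^{z'\hat a}\big)\,e^{w'\hat a^\dagger}|0\rangle\nonumber\\
&\quad=G^{-1}\exp\Big[(1-\tau)zz'+(1-G^{-1})ww'+\sqrt{\tau/G}\,(zw+z'w')\Big].\label{gen}
\end{align}
The product of the first two coefficients in the exponent, divided by the square of the third, is $\nu$.

We use the Bargmann representation \cite{Bargmann}. An input vector is written as $F(\hat a^\dagger)|0\rangle$, where $F$ is a function on $\mathbb C^m$. We put $F^*(x)=\overline{F(\bar x)}$ and $x\cdot y=\sum_jx_jy_j$. A Hermitian Fock matrix $\hat W$ has the kernel
\[
W(y,y')=\sum_{\alpha,\beta}\langle\beta|\hat W|\alpha\rangle\,\frac{y^\alpha y'^\beta}{\sqrt{\alpha!\,\beta!}} .
\]
We call $W$ \emph{block positive} if $\hat W$ is nonnegative on all $m$-fold product vectors with finitely many photons.

The fully separable states form a convex set that is closed in trace norm. Hence it suffices to consider pure inputs with finitely many photons and local Fock truncations of the output. By the separating hyperplane theorem, the channels annihilate entanglement if and only if $\langle\hat W\rangle_{\rm out}\ge0$ for all polynomials $F$ and all block-positive polynomials $W$. This expectation value is obtained by applying $F(\partial_z)F^*(\partial_{z'})W(\partial_w,\partial_{w'})$ at the origin to the product of the functions (\ref{gen}).

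Rescaling $(z_j,z_j')$ and $(w_j,w_j')$ by positive numbers only changes $F$ and $W$ within their classes. (Local filters play the same role for qubits \cite{FFK}.) For $\nu_j>0$, annihilation thus depends only on the $\nu_j$. It persists when they are increased, because we may take $\kappa_j=1$, so that $\nu_j=\bar n_j^2$, and add more noise at the output. We define $\nu_m^*$ as the smallest common value of the $\nu_j$ that gives annihilation. What has to be proved is that some value below one does.

For $\zeta=(x,y)\in\mathbb C^{2m}$ we introduce the real functions
\begin{align}
E(\zeta)&=e^{\partial_x\cdot\partial_y+\partial_{x'}\cdot\partial_{y'}}F(x)F^*(x')W(y,y')\big|_{x'=\bar x,\;y'=\bar y},\label{E}\\
D[F,W](\zeta)&=E(\zeta)\,e^{-|x-\bar y|^2/2}.\nonumber
\end{align}
Let $R>0$ and $b=\frac12+R^{-2}$. If $FF^*W$ is replaced by $e^{z\cdot x+z'\cdot x'+w\cdot y+w'\cdot y'}$, the integral of $D\,e^{-|\zeta|^2/R^2}$ is Gaussian and equals a positive constant times
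\[
\exp\frac{b\,(z\cdot z'+w\cdot w')+(b^2+\frac14)(z\cdot w+z'\cdot w')}{b^2-\frac14}.
\]
This has the form (\ref{gen}), with $\nu=b^2/(b^2+\frac14)^2<1$. Consequently (\ref{main}) follows once we show that, for all $R$ above a bound depending only on $m$,
\begin{equation}\label{goal}
\int D[F,W](\zeta)\,e^{-|\zeta|^2/R^2}\,d^{4m}\zeta\ \ge\ 0
\end{equation}
for all polynomials $F$ and all block-positive polynomials $W$.

The advantage of $D$ is its covariance under Euclidean motions. For complex symmetric matrices $\Lambda,t$ and invertible $S$, put
\[
M_\Lambda f=e^{z\cdot\Lambda z/2}f,\qquad J_Sf=f(Sz),\qquad H_tf=e^{\partial\cdot t\partial/2}f=\mathbb E\,f(z+Z).
\]
Here $Z$ is a complex linear image of a standard real Gaussian vector, with $\mathbb E ZZ^{\rm T}=t$. The linear map can be chosen with norm $\|t\|^{1/2}$. An operator acts on a kernel through $y$ and, with conjugate coefficients, through $y'$. In each of the following three cases, the density of the new pair at $(x,y)$ is the old density at the point shown on the right:
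\begin{align}
&F(x+u),\quad W(y+\bar u,y'+u): &&(x+u,\ y+\bar u),\label{mota}\\
&e^{-\beta\cdot x}F,\quad e^{\bar\beta\cdot y+\beta\cdot y'}W: &&(x+\bar\beta,\ y-\beta),\label{motb}\\
&J_XH_{-Q}M_{-P}F,\quad J_{\bar X^{-1}}M_QH_PW: &&(Xx+\bar P\bar Xy,\ \bar Xy-PXx).\label{motc}
\end{align}
In (\ref{motc}), $P$ is symmetric, $X=(1+\bar PP)^{-1/2}$, and $Q=X^2\bar P$. With these choices the map on the right is unitary.

To verify the rules, take $W=f(y)f^*(y')$. Then $D=|\mathcal A|^2e^{-|\zeta|^2/2}$ with $\mathcal A=e^{x\cdot y/2}e^{\partial_x\cdot\partial_y}F(x)f(y)$. For exponentials $F$ and $f$, rules (\ref{mota}) and (\ref{motb}) are immediate. One also finds that the pairs $(M_{-P}F,H_Pf)$, $(H_{-Q}F,M_Qf)$, and $(J_XF,J_{\bar X^{-1}}f)$ give $\mathcal A(x,y-Px)$, $\mathcal A(x+Qy,y)$, and $\mathcal A(Xx,\bar X^{-1}y)$. Their composition is (\ref{motc}). By linearity and continuity the rules extend to small $P$ and all entire functions of small type, meaning those that are $O(e^{\epsilon|z|^2})$ with $\epsilon$ small.

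Rule (\ref{motc}) couples the modes and does not preserve block positivity, so we must keep track of it. An operator $U=M_\Lambda J_SH_t$ satisfies
\begin{equation}\label{k}
U^{-1}\binom y\partial U=k\binom y\partial,\qquad
k=\begin{pmatrix}S^{-1}&-S^{-1}t\\ \Lambda S^{-1}&S^{\rm T}-\Lambda S^{-1}t\end{pmatrix}.
\end{equation}
Every complex symplectic matrix $k$ with invertible block $k_{11}$ arises in this way exactly once, and we write $U=U_k$. Gaussian integration gives
\begin{equation}\label{group}
U_kU_{k'}=\det(1-t\Lambda')^{-1/2}\,U_{kk'}
\end{equation}
on functions of small type, provided one factor is close to the identity and the other has bounded $\Lambda,S,S^{-1},t$. The operator acting on $W$ in (\ref{motc}) is $U_v$ with
\[
v=\begin{pmatrix}\bar X&-\bar XP\\ X\bar P&X\end{pmatrix}.
\]
This matrix lies in the compact group $\mathrm{USp}(2m)$ of unitary symplectic matrices.

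\section{Scale transformation}\label{scale}

We now prove (\ref{goal}). If $F$ and $W$ vary slowly, the derivatives in (\ref{E}) are negligible and $E\approx|F(x)|^2W(y,\bar y)\ge0$. Polynomials of high degree need not vary slowly. We therefore describe $D$ on a very large ball and shrink the ball step by step, using (\ref{mota})--(\ref{motc}) to remove the rapid variation at each step. The scheme is modeled on the iterated quadratic approximation of elliptic regularity theory \cite{Caffarelli}.

Throughout, $C$ and $c$ are positive constants that depend only on $m$ and may change from line to line. For entire $f=\sum f_\alpha z^\alpha$ we use the Bargmann norms $\|f\|_q^2=\sum\alpha!\,|f_\alpha|^2q^{-|\alpha|}$. They satisfy
\begin{equation}\label{norm}
|f(z)|\le\|f\|_q\,e^{q|z|^2/2},\qquad\|f\|_q\le C\sup_z|f(z)|e^{-q|z|^2/4}.
\end{equation}

\paragraph{Growth estimates.}
Let $\eta>0$ be small and let $r$ be a radius with $\eta r^2\ge1$. Put
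\[
N=\eta r^2,\qquad\sigma=\eta^{4/5},\qquad\Psi(z)=N+\min\{N|z/r|^{5/2},\ \sigma|z|^2\}.
\]
We call $f$ \emph{moderate} if $|f|\le e^{C\Psi}$. We have $\Psi(z+w)\le6\Psi(z)+6\Psi(w)$ and $\eta|z|^2\le\Psi(z)$. Hence the property survives, with a larger $C$, under products, translations by $O(r)$, the operators $J_S$ and $H_t$ with bounded $S$ and $t$, and factors $\exp O(N+\eta|z|^2)$.

For moderate $f$ and bounded $t$ we need three estimates. First, splitting the Gaussian average at $|Z|=\eta^{1/4}r$ gives
\begin{equation}\label{local}
|H_tf(z)|\le\sup_{|w|\le\eta^{1/4}r}|f(z+w)|+e^{CN-cN/\sqrt\eta}\qquad(|z|\le r).
\end{equation}
Second, since $\|f\|_{C\sigma}\le e^{CN}$, the Taylor polynomial $f_{\le n}$ of degree at most $n$ satisfies, for fixed $a>0$ and small $\eta$,
\begin{equation}\label{tail}
\|f-f_{\le n}\|_a\le e^{CN}(C\sigma/a)^{n/2}.
\end{equation}
Third, let $d=\lceil N/\sqrt{\ln(1/\sigma)}\,\rceil$, and let $\langle\cdot\rangle_d$ denote the average over the real cube $|z_j|\le\sqrt d$. Then, for small $\eta$,
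\begin{equation}\label{cube}
|H_tf(0)|\le C^d\langle|f|\rangle_d+1.
\end{equation}
To see this, note that Cauchy's estimate at radius $\sqrt{n/\sigma}$ bounds the homogeneous part of degree $n$ by $e^{CN}(C\sigma|z|^2/n)^{n/2}$. Also $\mathbb E|Z|^n\le(Cn)^{n/2}$. The terms with $n>d$ therefore contribute at most $e^{CN}(C\sigma)^{d/2}$ to $H_tf(0)$ and to $\langle|f|\rangle_d$. This tends to zero with $\eta$, even after multiplication by $C^d$. For $p=f_{\le d}$, expansion in Legendre polynomials on the cube gives $|p(z)|\le C^d(1+|z|/\sqrt d)^d\langle|p|\rangle_d$. Since $\mathbb E\,e^{\sqrt d|Z|}\le C^d$, Eq.~(\ref{cube}) follows.

\paragraph{Block-positive kernels.}
Let $V$ be block positive and entire. If we fix $y_j'=\bar y_j$ for all $j\ne i$, then $V$ is a positive semidefinite kernel in $(y_i,y_i')$. We call a kernel with this property for every $i$ \emph{slice positive}. The property is preserved by any factor $f(y)f^*(y')$ with holomorphic $f$. On a slice, $V(y,\bar y)$ is a sum of squared moduli of holomorphic functions. Thus $\ln V(y,\bar y)$ is subharmonic in each variable, and hence jointly, unless it is identically $-\infty$.

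A slice-positive kernel is also controlled by its diagonal:
\begin{equation}\label{cross}
\sup_{|y|,|y'|\le cs}|V(y,y')|\le C\sup_{|y|\le s}V(y,\bar y).
\end{equation}
This follows by Bernstein's argument for separately analytic functions \cite{JP}. Rescale so that $V(y,\bar y)\le1$ for $|y_j|\le3$, and write $y=p+ip'$, $y'=p-ip'$. Let one of the $2m$ coordinates $p_j,p_j'$ range over the complex disk of radius 2 and the others over $[-1,1]$. The Cauchy--Schwarz inequality on a slice gives $|V|\le1$ there. The Chebyshev coefficient with index $\alpha$ is therefore at most $C2^{-\alpha_j}$ for each $j$, and so at most $C2^{-|\alpha|/(2m)}$. Summing the Chebyshev series in a fixed complex neighborhood of the cube gives (\ref{cross}).

Let $\dist_q(V)$ be the distance in $\|\cdot\|_q$ from a kernel $V$ to the block-positive kernels. Products of one-mode operators preserve block positivity. This is clear for polynomial kernels and extends by continuity. An example is the truncation $\Pi_n$ to degree at most $n$ in each variable. It satisfies $\|(1-\Pi_n)V\|_q\le2^{-n}\|V\|_{q/4}$ and $\|\Pi_nV\|_q\le8^{mn}\|V\|_{8q}$. Therefore
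\begin{equation}\label{reset}
\dist_q(V)\le2^{-n}\|V\|_{q/4}+8^{mn}\dist_{8q}(V).
\end{equation}

We shall need to keep the matrix $k$ away from $\det k_{11}=0$ by one-mode operations. Let $k\in\mathrm{USp}(2m)$, and let $\ell$ range over the subgroup $\mathrm{SU}(2)^m$ acting on the pairs $(y_j,\partial_j)$. Then $\det(\ell k)_{11}$ is multilinear in the first rows of the $m$ factors of $\ell$.

This function does not vanish identically \cite{Arnold}. Indeed, choose a maximal independent set $I$ of rows of $k_{11}$ and complete it by the rows $j\notin I$ of $k_{21}$. A vector $e$ annihilated by these rows has $k_{11}e=0$, so $k_{11}^{\rm T}k_{21}e=k_{21}^{\rm T}k_{11}e=0$. As $k_{21}e$ is supported on $I$, it vanishes, and so $e=0$. By compactness there is $c_0\in(0,1)$ with $\max_\ell|\det(\ell k)_{11}|>c_0$ for all $k$. The set of $\ell$ with nonzero determinant is connected, being a torus bundle over the complement of a complex hypersurface in $(\mathbb{CP}^1)^m$.

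Define $\mathcal K_0,\mathcal K_1\subset\mathrm{USp}(2m)$ by $|\det k_{11}|\ge c_0$ and $|\det k_{11}|\ge c_0/2$, respectively. Each $k\in\mathcal K_1$ is joined to the interior of $\mathcal K_0$ by a path $\ell_sk$ with nonzero determinant, and the same $\ell_s$ serves a neighborhood of $k$. So finitely many paths $\ell_s$ suffice, and all the matrices $\ell_sk$ used lie in a compact set $\mathcal K_2$ on which $\det k_{11}\ne0$. By (\ref{norm}) we can fix a small $a$ and a large $q$ such that
\begin{equation}\label{aq}
\|U_kW\|_{q/4}\le C\|W\|_a\quad(k\in\mathcal K_2),\qquad
|E(\zeta)|\le C\|FF^*W\|_a\,e^{|\zeta|^2}.
\end{equation}

Now divide the paths into a bounded number of steps $\ell$, so close to the identity that (\ref{group}) applies and $\|U_\ell V\|_{8q}\le C\|V\|_q$. Each $U_\ell$ is a product of one-mode operators, so $\dist_{8q}(U_\ell V)\le C\dist_q(V)$. If $\|V\|_{q/4}\le CB$ and $\dist_{8q}(V)\le\varepsilon B$, the best $n$ in (\ref{reset}) gives $\dist_q(V)\le C\varepsilon^{1/(3m+1)}B$. We alternate these two estimates along the path. This yields an exponent $\gamma>0$, depending only on $m$, such that for every polynomial kernel with $\|W\|_a\le B$ and every $k\in\mathcal K_1$,
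\begin{equation}\label{transport}
\dist_{8q}(U_kW)\le\varepsilon B\ \Longrightarrow\ \dist_q(U_{k'}W)\le C\varepsilon^\gamma B\ \text{ for some }k'\in\mathcal K_0.
\end{equation}

\paragraph{Localization.}
Suppose that (\ref{goal}) fails for some $R$. Let $\mathcal D$ be its integrand and $\mathcal D_-=\max(-\mathcal D,0)$, so that $\int|\mathcal D|<2\int\mathcal D_-$. There is then a point $\zeta_0$ with
\[
\int|\mathcal D(\zeta_0+\zeta)|\,e^{-|\zeta|^2/R^2}d^{4m}\zeta<2\,(2m)!\int_{|\zeta|\le R}\mathcal D_-(\zeta_0+\zeta)\,d^{4m}\zeta,
\]
as one sees by integrating both sides over $\zeta_0$.

We can write $\mathcal D(\zeta_0+\zeta)=D_0(\zeta)e^{-|\zeta|^2/R^2}$ with $D_0=D[F_0,W_0]$. Here $F_0$ and $W_0$ are polynomials times exponentials of linear functions, and $W_0$ is block positive. In fact, translating $F$ and $W$ translates $E$. Multiplying $F$ by $e^{-\beta\cdot x}$ while translating $W$ by $\beta$ multiplies $E$ by $|e^{-\beta\cdot x}|^2$, and likewise with the roles exchanged. These operations produce the required factor, which is the exponential of a real affine function. After normalization we have
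\begin{equation}\label{hyp}
\int_{|\zeta|\le R}(D_0)_-=R^{2m},\qquad\int|D_0|\,e^{-2|\zeta|^2/R^2}\le CR^{2m}.
\end{equation}
We show that this is impossible for large $R$.

\paragraph{Polynomial models.}
Let $A$ be a large constant, to be fixed in terms of $m$. For given $\eta$, a \emph{model of radius $r$} consists of a polynomial $F$ and a Hermitian polynomial kernel $W$, both of degree at most $r^2$, a Euclidean motion $g$ of $\mathbb C^{2m}$, and a matrix $k\in\mathcal K_0$, such that
\begin{gather}
|F(z)|,\ |W(z)|\le\exp\big(N+N|z/r|^{5/2}\big)\quad\text{for all }z,\label{M1}\\
|g(0)|\le R+\eta^{1/3}r,\label{M2}\\
|D[F,W](\zeta)-D_0(g\zeta)|\le e^{-Ar^2}\quad\text{for }|\zeta|\le r,\label{M3}\\
\dist_q(U_kW)\le e^{-Ar^2}.\label{M4}
\end{gather}
Models exist for all sufficiently large $r$. Take $g$ and $k$ to be the identity and $F,W$ to be the Taylor polynomials of $F_0,W_0$. Their logarithms grow at most linearly in $|z|$, uniformly in $r$, which gives (\ref{M1}). All Bargmann norms of $F_0$ and $W_0$ are finite, so the remainders decay faster than any exponential in $r^2$. With (\ref{aq}) this gives (\ref{M3}) and (\ref{M4}).

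In any model, $F$ and $W$ are moderate. For $|z|\le r_1=\eta^{-2/5}r$ the bound (\ref{M1}) is $e^\Psi$. Beyond $r_1$, the degree bound and the maximum principle give the additional bound $e^{N+r^2}(|z|/r_1)^{r^2}\le e^{N+\sigma|z|^2}$.

Write $U_k=M_\Lambda J_SH_t$. Choose a block-positive $V$ with $\|U_kW-V\|_q\le2e^{-Ar^2}$, and put $\widetilde W=J_S^{-1}M_\Lambda^{-1}V$. The matrices $\Lambda,S,S^{-1},t$ are bounded on $\mathcal K_0$. If $A$ is large enough, it follows that
\begin{equation}\label{tilde}
J_S\widetilde W\text{ is slice positive},\qquad|\widetilde W(z)-H_tW(z)|\le e^{-r^2}\quad(|z|\le r).
\end{equation}

\paragraph{Reduction of the radius.}
We claim that there are constants $A$, $K\ge2$, and $\delta\in(0,\frac1{10})$, depending only on $m$, with the following property. \emph{If (\ref{hyp}) holds and}
\begin{equation}\label{range}
\eta\le\delta,\qquad\eta R^2\ge1/\delta,\qquad r\ge R/\delta,
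\end{equation}
\emph{then the existence of a model of radius $r$ implies that of a model of radius $r/K$.}

The constants $A$ and $K$ are specified below. If no $\delta$ worked for them, there would be a sequence of counterexamples with $\eta\to0$, $\eta R^2\to\infty$, and $r/R\to\infty$. It is thus enough to construct the smaller model along a subsequence of any sequence with these limits. We omit the sequence index and note that $N\to\infty$, $r^2/R^2=o(N)$, and $d=o(N)$.

We begin with a lower bound. The ball $\mathcal B=\{\zeta:|g\zeta|\le R\}$ lies within $o(r)$ of the origin. By (\ref{hyp}) and (\ref{M3}), $\int_{\mathcal B}|D[F,W]|\ge R^{2m}/2$, whereas $\int_{\mathcal B}e^{-|x-\bar y|^2/4}\le CR^{2m}$. So $|E|\,e^{-|x-\bar y|^2/4}\ge c$ at some point $\zeta_*=(x_*,y_*)\in\mathcal B$. Since $E$ is moderate,
\begin{equation}\label{lower}
|E(\zeta_*)|\ge c,\qquad|x_*-\bar y_*|\le C\sqrt N.
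\end{equation}

For an upper bound, we obtain $\int_{|\zeta|\le r}|D[F,W]|\le r^{2m}e^{o(N)}$ from (\ref{hyp}) and (\ref{M3}). As an entire function of the $4m$ real coordinates of $\zeta$, $E$ is moderate. The function $FF^*H_tW$ arises from it by an operator $H_{t'}$ with bounded $t'$. We apply (\ref{cube}) at the point $\zeta=(u,\bar u)$. On the corresponding cube, $|E|\le C^d|D[F,W]|$. The set of $u$ whose cubes contain a given point has volume at most $(2\sqrt d)^{2m}$, which is less than the volume of a cube. Integrating over $u$ and using (\ref{tilde}), we find
\begin{equation}\label{upper}
\int_{|u|\le r/4}|F(u)|^2\,\widetilde W(\bar u,u)\,d^{2m}u\le r^{2m}e^{o(N)}.
\end{equation}

On a ball $|\xi|<c$, consider now the functions
\[
\varphi(\xi)=N^{-1}\ln|F^*(rS\xi)|^2,\qquad\psi(\xi)=N^{-1}\ln\widetilde W\big(rS\xi,\overline{rS\xi}\big).
\]
Both are subharmonic and at most $C$, and $\varphi$ is plurisubharmonic. By (\ref{lower}), (\ref{local}), and (\ref{tilde}), the product of the suprema of $|F|^2$ and $|\widetilde W|$ over balls of radius $o(r)$ is at least $c$. By (\ref{cross}), there are then points $\xi',\xi''\to0$ with $\varphi(\xi')+\psi(\xi'')\ge-o(1)$.

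We use the compactness theorem for subharmonic functions \cite{Hormander}. A sequence on a ball that is bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Along that subsequence, $\limsup\sup(\varphi-\chi)\le\sup(\varphi_\infty-\chi)$ on every compact set and for every continuous $\chi$, where $\varphi_\infty$ is the limit.

We obtain limits $\varphi_\infty$ and $\psi_\infty$ with $\varphi_\infty(0)+\psi_\infty(0)\ge0$. On the other hand, (\ref{upper}) says that $\int e^{N(\varphi+\psi)}\le e^{o(N)}$. Thus $\varphi_\infty+\psi_\infty\le0$ almost everywhere, and by subharmonicity everywhere. The maximum principle forces
\[
\varphi_\infty+\psi_\infty\equiv0.
\]
Hence $\varphi_\infty$ is harmonic and $|\varphi_\infty|\le C$. Its Levi form is positive semidefinite with zero trace, so $\varphi_\infty$ is the real part of a holomorphic function. We may assume that $S$ converges. There is then a holomorphic function $h$, with $h(0)$ real and $|h|\le C$, such that uniformly on a ball of radius $c$
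\begin{equation}\label{profile}
\begin{aligned}
|F(rx)|&\le\exp N[\re h(x)+o(1)],\\
|W(ry,ry')|&\le\exp N[-\re h^*(y)-\re h(y')+o(1)].
\end{aligned}
\end{equation}
The compactness theorem gives the first line directly, and the second line for $\widetilde W$ on the diagonal. Applying (\ref{cross}) to $\widetilde W(ry,ry')e^{N[h^*(y)+h(y')]}$ in the coordinates $\xi$ extends it off the diagonal. Equations (\ref{tilde}) and (\ref{local}) transfer it to $W=H_{-t}H_tW$.

Because $h$ enters (\ref{profile}) with opposite signs, its quadratic Taylor polynomial can be removed from both functions at once. Multiply $F$ by $e^{-Nh(0)}$ and $W$ by $e^{2Nh(0)}$. Then apply (\ref{mota}), (\ref{motb}), and (\ref{motc}), in this order, with
\[
u=x_*,\qquad\beta=\eta r\,\nabla h(0),\qquad P=\eta\,\nabla\nabla h(0).
\]
The resulting functions $F_1,W_1$ are moderate. The translation, the substitutions, and, by (\ref{local}), the operators $H$ change the exponents in (\ref{profile}) only by $o(N)$, on a smaller ball. Since $Q=\bar P+O(\eta^3)$, the multiplications cancel the terms of degree at most two up to $o(N)$. The remaining exponent is at most $o(N)+CN|z/r|^3$ for $|z|\le cr$. Outside that ball we use that $F_1,W_1$ are moderate. Hence
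\begin{equation}\label{improved}
|F_1(z)|,\ |W_1(z)|\le\exp\big[o(N)+C_1N|z/r|^{5/2}\big]\quad\text{for all }z.
\end{equation}
The constant $C_1$ depends only on $m$, and not on $A$ or $K$. We now fix $A$ so that (\ref{tilde}) holds and $\gamma A\ge4$. We fix $K\ge2$ so that $\sqrt K\ge6C_1$ and $\gamma K^2\ge2$.

Put $r'=r/K$ and $N'=N/K^2$. Let $F',W'$ be the Taylor polynomials of $F_1,W_1$ of degree at most $r'^2$, and let $g'$ be $g$ composed with the three motions. By (\ref{tail}), the truncation errors in $\|\cdot\|_a$ are eventually below $e^{-A'r^2}$ for every fixed $A'$. We check the four conditions in turn.

Cauchy's estimate gives $|f_{\le n}(z)|\le2\max_{|\lambda|=2}|f(\lambda z)|$. Since $2^{5/2}<6$ and $N'|z/r'|^{5/2}=\sqrt K\,N|z/r|^{5/2}$, the bound (\ref{improved}) implies (\ref{M1}) at radius $r'$.

By (\ref{lower}), the point $g'(0)=g(x_*+\bar\beta,\bar x_*-\beta)$ lies within $C\sqrt\eta\,r$ of $g\zeta_*$. Thus $|g'(0)|\le R+C\sqrt\eta\,r\le R+\eta^{1/3}r'$, which is (\ref{M2}).

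The three motions map the ball of radius $r'$ into that of radius $r$. By (\ref{aq}), the error in (\ref{M3}) is therefore at most $2e^{-Ar^2}\le e^{-Ar'^2}$.

It remains to check (\ref{M4}). The normalization and the operations (\ref{mota}) and (\ref{motb}) act on $W$ by a positive factor $e^{o(r^2)}$ and the exponential of a linear form in $y,\partial$ with coefficients $o(r)$. By (\ref{k}), moving this operator to the left of $U_k$ gives one of the same kind. Such an operator is a product of one-mode operators, and by (\ref{norm}) its norm from $\|\cdot\|_q$ to $\|\cdot\|_{8q}$ is $e^{o(r^2)}$. The operation (\ref{motc}) is $U_v$ with $v=1+O(\eta)$, so $kv^{-1}\in\mathcal K_1$. Equations (\ref{group}) and (\ref{aq}) now give
\[
\dist_{8q}(U_{kv^{-1}}W')\le e^{-(A-1)r^2},\qquad\|W'\|_a\le e^{r^2}.
\]
By (\ref{transport}) there is $k'\in\mathcal K_0$ with $\dist_q(U_{k'}W')\le Ce^{(1-\gamma A)r^2}\le e^{-Ar'^2}$. This proves the claim.

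\paragraph{The smallest radius.}
Let $R\ge1/\delta$ and choose $\eta=1/(\delta R^2)$. We start from a model of radius $K^jR/\delta$, with $j$ large enough for it to exist, and reduce the radius $j$ times. We arrive at a model with
\[
r=R/\delta,\qquad N=\delta^{-3}.
\]
The original polynomials affect only the number $j$ of steps. The final value of $N$ depends on $m$ alone.

Cauchy's estimate gives $|\nabla f|\le r^{-1}e^{C\Psi}$ for moderate $f$. So an operator $H_{t'}$ with bounded $t'$ changes $f$ by $O(1/R)$ on $|z|\le r$. Here and below the implied constants depend only on $m$. For large $R$ the ball $\mathcal B$ lies in $|\zeta|\le r/2$. There, by (\ref{tilde}),
\[
E(\zeta)=|F(x)|^2\,\widetilde W(y,\bar y)+O(1/R)\ \ge\ -O(1/R).
\]
Since $\int_{\mathcal B}e^{-|x-\bar y|^2/2}\le CR^{2m}$, Eq.~(\ref{M3}) yields
\[
\int_{|\zeta|\le R}(D_0)_-\le CR^{2m-1}+CR^{4m}e^{-AR^2}.
\]
This contradicts (\ref{hyp}) once $R$ exceeds a bound depending only on $m$. Inequality (\ref{goal}), and with it (\ref{main}), is proved.

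\section{Entanglement transformation}\label{ent}

Consider first $m$ equal absorbing fibers without reflection, with length $l$, absorption length $L$, and thermal photon number $n_{\rm th}>0$. Then $\kappa=e^{-2l/L}$ and $\bar n=(1-\kappa)n_{\rm th}$, so that
\[
\nu=4n_{\rm th}(n_{\rm th}+1)\sinh^2(l/L).
\]
Some input state remains entangled if and only if $l<l_{\max}$, where
\begin{equation}\label{length}
\frac{l_{\max}}L=\operatorname{arsinh}\sqrt{\frac{\nu_m^*}{4n_{\rm th}(n_{\rm th}+1)}}\ <\ \frac12\ln\Big(1+\frac1{n_{\rm th}}\Big).
\end{equation}
The right-hand side corresponds to the length at which a fiber becomes entanglement breaking. Equation (\ref{length}) is the counterpart, for arbitrary states, of the value $\frac12\ln[1+1/(2n_{\rm th})]$ for an infinitely squeezed two-mode vacuum \cite{Scheel,Duan}.

For amplifiers, $\bar n=(\kappa-1)(n_{\rm th}+1)$ and $\nu=n_{\rm th}(n_{\rm th}+1)(|T|-|T|^{-1})^2$. Entanglement can survive if and only if $|T|<|T_{\max}|$, where
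\begin{equation}\label{gain}
|T_{\max}|-\frac1{|T_{\max}|}=\sqrt{\frac{\nu_m^*}{n_{\rm th}(n_{\rm th}+1)}},\qquad|T_{\max}|^2-1<\frac1{n_{\rm th}}.
\end{equation}
The limit diverges at zero temperature, in agreement with Ref.~\cite{FZ}.

The result also applies to devices that mix the modes, such as a lossy beam splitter. An absorbing device at uniform temperature with transmission matrix $\mathbf T$ adds the noise $(n_{\rm th}+\frac12)(\mathbf I-\mathbf{TT}^+)$. It therefore equals the device $\mathbf T/\|\mathbf T\|$ followed by equal attenuators with $\kappa=\|\mathbf T\|^2$, all at the same temperature. Its output is fully separable for every input if $\|\mathbf T\|\le e^{-l_{\max}/L}$. In the same way, an amplifying device has only fully separable outputs if the smallest singular value of $\mathbf T$ is at least $|T_{\max}|$.

Finally we turn to the dependence on $m$. Discarding a mode shows that $\nu_m^*$ is nondecreasing. That it tends to one can be deduced from a result on qubit maps \cite{CMW}. The following argument gives a rate. Let $0<\nu<1$ and $s=\sqrt{1+\nu}$. Rescale the exponent in (\ref{gen}) to
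\[
\big[\sqrt\nu\,(zz'+ww')+zw+z'w'\big]/s,
\]
and keep only the photon numbers 0 and 1 at input and output. Up to a positive factor, the resulting map is a Pauli channel with flip probability $\sqrt\nu/(s+\sqrt\nu)$ and coherence factor $1/(s+\sqrt\nu)$. The weight $p$ of the identity in this channel satisfies
\[
2p=\frac{s+1}{s+\sqrt\nu}\ge1+\frac{1-\sqrt\nu}{1+\sqrt2}.
\]
For $m\ge11$ there are $m$-qubit states $|\chi\rangle$ whose squared overlap with every product state is at most $8m^22^{-m}$ \cite{GFE}. After $m$ such Pauli channels, the fidelity with $|\chi\rangle$ is at least $p^m$. The output is therefore entangled if $(2p)^m>8m^2$. Together with (\ref{main}), this gives
\begin{equation}\label{rate}
0<1-\sqrt{\nu_m^*}\le(1+\sqrt2)\big[(8m^2)^{1/m}-1\big]\qquad(m\ge11).
\end{equation}
The right-hand side is of order $(\ln m)/m$. In particular, $\nu_m^*$ increases strictly infinitely often. For Gaussian inputs, by contrast, the threshold is the same for all $m\ge2$ \cite{FZ}.

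\section{Conclusions}\label{concl}

At any positive temperature, a fixed number of equal fibers or amplifiers removes all entanglement between the modes strictly before the individual channels become entanglement breaking. The statement covers non-Gaussian states of unbounded energy. It asserts full separability, so bound entanglement is excluded as well. One constant $\nu_m^*$ determines both the maximal length (\ref{length}) and the maximal gain (\ref{gain}), and by (\ref{rate}) the gap cannot be made independent of the number of modes. Our proof uses compactness and gives no numerical lower bound on the gap. It leaves the value of $\nu_2^*$ in the interval $[\frac12,1)$ undetermined.

\end{document}
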